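\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\crys}{crys}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Rb}{\overline{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Weights in relative log Hodge-Witt cohomology]{On weights and Abel-Jacobi classes in relative log Hodge-Witt cohomology}
\author{Claude}
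\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relative log Hodge-Witt cohomology over an arbitrary Noetherian base, up to bounded torsion, in terms of the log crystalline cohomology and its Frobenius.
We deduce that the weight spectral sequence of every truncation $W\Lambda^{<i}$ of the relative log de Rham-Witt complex degenerates at $E_2$ up to bounded torsion.
For a single sheaf $W\Lambda^i$ this is false: for every odd $p$ we give a family of open K3 surfaces for which $d_2$ has infinite order.
We also prove that, over a formal disc with supersingular special fiber, the relative Hodge-Witt class of a homologically trivial cycle of any codimension determines its crystalline Abel-Jacobi invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a proper smooth scheme $X$ over a perfect field of characteristic $p>0$, Bloch \cite{Bl} and Illusie \cite{Il} identified $H^j(X,W\Omega^i)\otimes\bQ$ with the part of $H^{i+j}_{\crys}(X)\otimes\bQ$ of slopes in $[i,i+1)$.
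Through this theorem, results on crystalline cohomology pass to Hodge-Witt cohomology.
For example, the $p$-adic weight spectral sequence of Mokrane \cite{Mo} degenerates at $E_2$ modulo torsion, and Nakkajima \cite{N1} showed that the same holds for each log Hodge-Witt sheaf.

Langer and Zink \cite{LZ} constructed a de Rham-Witt complex relative to any ring $R$ in which $p$ is nilpotent.
Matsuue \cite{Ma} introduced its logarithmic version $W\Lambda^\bullet$.
For semistable log schemes and for normal crossing pairs he compared it with log crystalline cohomology; Hirayama and Shiho \cite{HS} later extended this comparison.
He also constructed weight spectral sequences over a Noetherian ring $R$, and proved their rational degeneration when $R$ is a field.

The total cohomology of $W\Lambda^\bullet$ is thus understood.
The extra information in the complex lies in the cohomology of the sheaves $W\Lambda^i$, and much less is known about these.
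Gregory and Langer \cite{GL} obtained a Hodge-Witt decomposition over Artinian bases under an ordinarity assumption.

In this paper, we describe these groups for every Noetherian $R$, with no assumption on Newton polygons, and we study their weights.
Let $H^n$ be the log crystalline cohomology over $W(R)$, with Frobenius $\varphi$.
We prove that, up to bounded torsion,
\[
	H^n(W\Lambda^{<i})\simeq \coker\bigl(p^i-z\varphi: H^n[[z]]\to H^n[[z]]\bigr)
\]
(Theorem \ref{thm:main}).
The right hand side is an exact functor of $H^n$.
It follows that the weight spectral sequence of $W\Lambda^{<i}$ always degenerates at $E_2$ up to bounded torsion (Theorem \ref{thm:degeneration}).

The formula also shows that $H^j(W\Lambda^i)$ has two parts.
One comes from $H^{i+j}$, as over a perfect field.
The other comes from $H^{i+j-1}$ and has no classical counterpart.
We show that it records extension classes.
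Let $k$ be algebraically closed and let $X$ be proper and smooth over $R=k[[\tau]]$.
If the slopes of $H^{2r-1}$ of the special fiber lie in $(r-1,r)$, then a homologically trivial cycle of codimension $r$ has torsion class in $H^r(X,W\Omega^r_{X/R})$ exactly when its Abel-Jacobi invariant vanishes (Theorem \ref{thm:kernel}).
This is an analogue of Manin's theorem of the kernel.
For a generically ordinary curve over $\overline{\bF}_p[[\tau]]$ whose special fiber has $p$-rank zero, the whole group $\Pic(X)\otimes\bQ$ embeds in $H^1(X,W\Omega^1_{X/R})\otimes\bQ$ (Theorem \ref{thm:curves}).
Extension classes mix different weights, and Nakkajima's theorem does not survive in the relative theory.
For every odd $p$ we construct a K3 surface over $k[[\tau]]$ with a simple normal crossing divisor for which the weight spectral sequence of $W\Lambda^2$ has a differential $d_2$ of infinite order (Theorem \ref{thm:example}).

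The paper is organized as follows.
In \S\ref{sect:prelim}, we set up the complexes and treat the crystalline weight spectral sequence.

In \S\ref{sect:structure}, we prove the formula above, and in \S\ref{sect:degeneration} we apply it to the truncated complexes.

In \S\ref{sect:AJ}, we compare Hodge-Witt cycle classes with Abel-Jacobi invariants.

In \S\ref{sect:residue}, we find an obstruction to the existence of Witt differentials with given residues and apply it to curves.

In \S\ref{sect:example}, we use this obstruction to construct the non-degenerate spectral sequence.

We add some remarks on earlier work.
The crystalline degeneration over $p$-adic formal bases of finite type is due to Nakkajima and Shiho \cite{NS} and Nakkajima \cite{N2}.
Proposition \ref{prop:crys} only transfers it to $W(R)$ by their method, and we do not regard it as new.
Our formula rests on the same contrast as the argument of Bloch and Illusie: $p^{-i}\varphi$ is integral in degrees $\ge i$, while its inverse is topologically nilpotent in degrees $<i$.
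Over a perfect field, Ekedahl \cite{E} recovers Hodge-Witt cohomology integrally from $F$-gauges, and Zhang \cite{Zh} has given a geometric form of this.
Over a general base, the closest precedent known to us is Zink's description of the Cartier module of a display \cite{Zi}.

Finally, we note the limits of our results.
They do not settle the main open problem on the weight filtration, the monodromy-weight conjecture.
Our counterexample concerns pairs $(X,D)$ with $p$ odd; we do not give one for $p=2$ or for semistable log schemes.

\subsection*{Notations}
The letter $R$ denotes a Noetherian ring in which the prime $p$ is nilpotent.
The letter $Y$ denotes one of the following:

(a) a proper strictly semistable log scheme over $(R,\mathbb{N})$, as in \cite{Ma} \S 8;

(b) a pair $(X,D)$ of a proper smooth $R$-scheme and a relative simple normal crossing divisor, possibly empty, as in \cite{Ma} \S 9.

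We write $W\Lambda^\bullet$ for the relative log de Rham-Witt complex of $Y$ on the Zariski site, and $W\Lambda^{<i}$ for its quotient by $W\Lambda^{\ge i}$.
The Frobenius $\varphi$ is the endomorphism equal to $p^jF$ on $W\Lambda^j$.
We put $H^n:=H^n(Y,W\Lambda^\bullet)$.
By \cite{Ma} \S\S 6--7, this is the log crystalline cohomology of $Y$ over $W(R)$ with its Frobenius.
In case (b), $D^{(j)}$ is the disjoint union of the $j$-fold intersections of components of $D$.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Groups up to isogeny}
Let $\cA$ be the category of abelian groups with morphism groups $\mathrm{Hom}(M,N)[1/p]$.
It is the quotient of the category of abelian groups by the groups killed by a power of $p$, so it is abelian.
A statement holds \emph{up to bounded torsion} if it holds in $\cA$.
The functors $M\mapsto M[1/p]$ and $M\mapsto M[[z]]=\prod_{n\ge0}Mz^n$ are exact on $\cA$.
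We say $M$ \emph{has bounded torsion} if its $p$-primary torsion is killed by a power of $p$.

\begin{lem}
\label{lem:torsion}
If $I\subset R$ is a nilpotent ideal, then $W(I)=\ker(W(R)\to W(R/I))$ is killed by a power of $p$.
In particular, $W(R)$ has bounded torsion, and $V(1)-p$ is killed by a power of $p$.
\end{lem}

\begin{proof}
By d\'evissage we may assume $I^2=pI=0$.
Then addition in $W(I)$ is componentwise, so $pW(I)=0$.
The other claims follow because $W(R_{\mathrm{red}})$ is torsion free and $V(1)=p$ in it.
\end{proof}

\begin{defn}
A $W(R)$-module $M$ is \emph{isoprojective} if some $p^c\cdot\mathrm{id}_M$ factors through a finite free module.
\end{defn}

Such a module has bounded torsion, and its image in $M[1/p]$ lies in a finitely generated $W(R)$-submodule.

\begin{lem}
\label{lem:split}
(1) A linear map of isoprojective modules which vanishes after inverting $p$ is zero in $\cA$. An extension of isoprojective modules is isoprojective.

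(2) Let $P$ be a bounded complex of isoprojective modules such that $H^*(P)[1/p]$ is projective over $W(R)[1/p]$.
Then $H^*(P)$ is isoprojective, and its formation commutes with any base change $W(R)\to W(R')$ up to bounded torsion.
\end{lem}

\begin{proof}
Invert $p$ in the morphisms of $W(R)$-modules.
In the resulting abelian category the isoprojective modules are the direct summands of finite free modules, and they are projective objects.
The functor $M\mapsto M[1/p]$ is an equivalence from them to finite projective $W(R)[1/p]$-modules.
This gives (1).
A bounded complex of projective modules with projective cohomology is the direct sum of its cohomology and a contractible complex.
Such a decomposition is preserved by additive functors, which gives (2).
\end{proof}

\subsection{Weight filtered complexes}
\label{subsect:complex}
In case (b), let $W_mA$ be the complex $W_m\Lambda^\bullet$ with its filtration $P$ by the number of log poles.
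In case (a), let $W_mA=W_mA^{\bullet\bullet}$ be the Steenbrink double complex of \cite{Ma} \S 8.3 with its weight filtration $P$.
Its $j$-th column resolves $W_m\Lambda^j$, and its vertical maps are, up to sign, multiplication by an $F$-invariant form $\theta$.
In both cases $F$ and $V$ preserve $P$ and commute with the vertical maps, because they commute with multiplication by forms $d\log$.

Let $\mathcal{G}$ be the Godement resolution, and let $C$ be the total complex of
\[
	\varprojlim_m\Gamma(Y,\mathcal{G}(W_mA)).
\]
The transition maps are surjective, also on each step of $P$.
Write $C=\bigoplus_jC_j$, where $C_j$ comes from $W\Lambda^j$ in case (b) and from the $j$-th column in case (a).
The differential is $\partial+d$, with $\partial C_j\subset C_j$ and $dC_j\subset C_{j+1}$.
The complexes $C$, $C^{<i}:=C/\bigoplus_{j\ge i}C_j$ and $C_i$ compute the cohomology of $W\Lambda^\bullet$, $W\Lambda^{<i}$ and $W\Lambda^i[-i]$.
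The operators $F,V$ on $C_j$ commute with $\partial$ and satisfy
\begin{equation}
\label{eq:relations}
	FV=p,\qquad VF=V(1),\qquad dF=pFd,\qquad Vd=pdV.
\end{equation}
Moreover $V^m=0$ on the $m$-th term of the inverse system.
The complexes $\Gr^P_kC$ have the same properties.

The spectral sequence $E_r(C)$ of the finite filtration $P$ is the $p$-adic weight spectral sequence.
Its $E_1$-terms are sums of crystalline cohomology groups over $W(R)$ of the strata, which are proper and smooth over $R$.
The differential $d_1$ is a signed sum of restriction maps and Gysin maps (\cite{Ma} \S 8.5, \S 9).
We call $E_r(C^{<i})$ and $E_r(C_i)$ the weight spectral sequences of $W\Lambda^{<i}$ and of $W\Lambda^i$.

\subsection{Crystalline weight spectral sequence}
We use the following results of Ogus (\cite{Og} \S 2, Theorem 3.1).
Let $S$ be of finite type over $\bF_p$, and let $Z$ be proper and smooth over $S$.
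Let $T$ run over the flat $p$-adically complete $\bZ_p$-algebras topologically of finite type, equipped with a map $\Spec T/p\to S$.
Then the modules $H^n_{\crys}(Z_{T/p}/T)[1/p]$ form a $p$-adically convergent isocrystal.
Such isocrystals have projective values and are stable under cokernels.

\begin{prop}
\label{prop:crys}
(cf. \cite{NS}, \cite{N2})
The modules $E_1(C)$, $E_2(C)$ and $H^n$ are isoprojective, and $d_r=0$ in $\cA$ for $r\ge2$.
\end{prop}

\begin{proof}
For $Z$ proper and smooth over $R$, the complex $\mathbb{R}\Gamma_{\crys}(Z/W(R))$ is perfect and commutes with base change in $R$ (\cite{Ma} \S 2.3, \cite{BO1} Theorem 7.8).

First assume that $R=\bF_p[x_1,\ldots,x_e]/(f_1,\ldots,f_s)$ is reduced, and lift the $f_j$ to $\bZ_p[x]$.
The map $\bZ_p[x]\to W(R)$, $x_l\mapsto[x_l]$, sends $f_j$ to some $Vy_j$, and $(Vy_j)^p=p^{p-1}V(y_j^p)$.
Since $W(R)$ is torsion free and $p$-adically complete, this map extends to the $p$-adic completion $T$ of $\bZ_p[x,f_1^p/p,\ldots,f_s^p/p]$.
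The $p$-th power map defines $R\to T/p$, and its composite with $T/p\to R$ is the Frobenius of $R$.

Form the complex $E_{1,T}$ from the crystalline cohomology over $T$ of the strata pulled back to $T/p$.
Restriction maps and Gysin maps commute with base change (\cite{B} VI Theorem 4.3.12), so they are morphisms of isocrystals.
Hence the terms of $E_{1,T}[1/p]$ and the cokernels of its differentials are projective, and so is its cohomology.
Crystalline base change gives
\[
	E_{1,T}\otimes_TW(R)[1/p]\simeq E_1(C)\otimes_{W(R),F}W(R)[1/p].
\]
The map $F$ is an automorphism of $W(R)[1/p]$, because $FV=VF=p$.
So $E_1(C)[1/p]$ and $E_2(C)[1/p]$ are projective.
We apply Lemma \ref{lem:split} first to the perfect complexes of the strata and then to $E_1(C)$.
It shows that $E_1(C)$ and $E_2(C)$ are isoprojective and commute with base change up to bounded torsion.

Over a finite field the differentials $d_r$, $r\ge 2$, vanish after inverting $p$ (\cite{Ma} \S 8.6, \S 9).
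The ring $W(R)[1/p]$ embeds in $\prod W(\kappa)[1/p]$, where $\kappa$ runs over the residue fields at closed points.
By induction on $r\ge2$ and Lemma \ref{lem:split} (1), we get $d_r=0$ in $\cA$.

If $R$ is of finite type but not reduced, passing to $R_{\mathrm{red}}$ does not change the spectral sequence in $\cA$, by Lemma \ref{lem:torsion}.
In general, $Y$ descends to a finitely generated subring $R_0\subset R$.
By Lemma \ref{lem:split}, the terms $E_1$ and $E_2$ over $R$ are obtained from those over $R_0$ by extension of scalars, up to bounded torsion.
The differentials are $W(R)$-linear and functorial in $R$, so they vanish in $\cA$ for $r\ge2$.
Finally $H^n$ is isoprojective by Lemma \ref{lem:split} (1).
\end{proof}

\section{Structure of relative log Hodge-Witt cohomology}
\label{sect:structure}

\subsection{Completion functors}
We consider pairs $(M,\varphi)$, where $M$ has bounded torsion and $\varphi$ is an endomorphism of $M$ in $\cA$.

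\begin{defn}
For $i\ge0$ we put
\[
	S_i(M):=\coker\bigl(1-p^{-i}z\varphi:M[[z]]\to M[[z]]\bigr)\in\cA.
\]
The substitution $z\mapsto pz$ induces a map $S_{i+1}(M)\to S_i(M)$.
We denote its kernel by $K_i(M)$ and its cokernel by $Q_i(M)$.
\end{defn}

The order of operations matters here: $M[[z]][1/p]$ consists of series with bounded denominators.

\begin{lem}
\label{lem:exact}
The map $1-p^{-i}z\varphi$ is a monomorphism in $\cA$, and $S_i$ carries short exact sequences of pairs to short exact sequences.
\end{lem}

\begin{proof}
We may assume that $M$ is $p$-torsion free and that $p^c\varphi$ is an actual endomorphism.
The term of lowest order shows that $p^{i+c}-zp^c\varphi$ is injective.
Now use the snake lemma.
\end{proof}

\begin{lem}
\label{lem:division}
Let $N=\varprojlim N_m$, and let $U$ be the limit of compatible nilpotent endomorphisms of the groups $N_m$.
Put $\ev(\sum x_nz^n):=\sum U^nx_n$.
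Then the following sequence is exact:
\[
	0\to N[[z]]\xrightarrow{z-U}N[[z]]\xrightarrow{\ev}N\to0.
\]
\end{lem}

\begin{proof}
Clearly $\ev$ is surjective and $\ev\circ(z-U)=0$.
If $(z-U)\sum y_nz^n=0$, then $y_n=U^ly_{n+l}$ for all $l$, so $y_n=0$.
Given $x=\sum x_nz^n$, put $y_n=\sum_{l\ge0}U^lx_{n+1+l}$.
Then $(z-U)\sum y_nz^n=x-\ev(x)$.
\end{proof}

\subsection{Comparison theorem}
Fix $i$. Let $U$ act on $C^{<i}$ by $p^{i-j-1}V$ on $C_j$.
Since $Vd=pdV$, this is an endomorphism of complexes.
We obtain a map of filtered complexes
\[
	\ev_i:C[[z]]\to C^{<i},\qquad \sum x_nz^n\mapsto\sum U^n\bar{x}_n,
\]
where $\bar{x}$ is the image of $x$ in $C^{<i}$.

\begin{prop}
\label{prop:sequence}
The sequence of complexes
\[
	0\to C[[z]]\xrightarrow{1-p^{-i}z\varphi}C[[z]]\xrightarrow{\ev_i}C^{<i}\to0
\]
is exact in $\cA$. The same holds with $\Gr_k^PC$ in place of $C$.
\end{prop}

\begin{proof}
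We can check this on each $C_j$.
If $j\ge i$, then $p^{-i}\varphi=p^{j-i}F$ is an actual endomorphism, so $1-p^{-i}z\varphi$ is bijective on $C_j[[z]]$.
If $j<i$, then (\ref{eq:relations}) and Lemma \ref{lem:torsion} show that $p^{-i}\varphi$ and $U$ are mutually inverse in $\cA$.
Hence $1-p^{-i}z\varphi=(U-z)\circ p^{-i}\varphi$, and Lemma \ref{lem:division} applies.
\end{proof}

\begin{thm}
\label{thm:main}
(1) For all $n$ and $i$, the map $\ev_i$ induces an isomorphism in $\cA$
\[
	S_i(H^n)\xrightarrow{\sim}H^n(Y,W\Lambda^{<i}).
\]

(2) For all $i$ and $j$, there is a natural exact sequence in $\cA$
\[
	0\to Q_i(H^{i+j-1})\to H^j(Y,W\Lambda^i)\to K_i(H^{i+j})\to0.
\]
\end{thm}

\begin{proof}
Take the long exact sequence of Proposition \ref{prop:sequence}.
The group $H^{n+1}$ has bounded torsion by Proposition \ref{prop:crys}.
So the connecting maps vanish by Lemma \ref{lem:exact}, which proves (1).

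The operator $U$ for $i+1$ induces $pU$ on $C^{<i}$.
Hence the projection $C^{<i+1}\to C^{<i}$ corresponds to $z\mapsto pz$.
Now (2) follows from the long exact sequence of $0\to C_i\to C^{<i+1}\to C^{<i}\to0$.
\end{proof}

\begin{rem}
\label{rem:field}
Let $R$ be a perfect field.
The part of $H^n[1/p]$ of slopes $\ge i$ has a lattice stable under $p^{-i}\varphi$, so $S_i$ kills it.
The part of slopes $<i$ has a lattice on which $p^i\varphi^{-1}$ is topologically nilpotent, so $S_i$ does not change it, by Lemma \ref{lem:division}.
Thus $Q_i=0$, and $K_i$ is the part of slopes in $[i,i+1)$.
We recover the theorem of Bloch and Illusie.
We also see that $H^n(Y,W\Lambda^{\ge i})[1/p]$ maps isomorphically onto the part of $H^n[1/p]$ of slopes $\ge i$.
\end{rem}

\section{Weight spectral sequence and its degeneration for truncated complexes}
\label{sect:degeneration}

The Frobenius $\varphi$ preserves the filtration $P$ on $C$, so it acts on $E_r(C)$.

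\begin{thm}
\label{thm:degeneration}
For every $i$, the weight spectral sequence of $W\Lambda^{<i}$ degenerates at $E_2$ up to bounded torsion, and in $\cA$ we have
\[
	\Gr^P_kH^n(Y,W\Lambda^{<i})\simeq S_i(\Gr^P_kH^n).
\]
\end{thm}

\begin{proof}
The map $\ev_i$ induces a morphism of spectral sequences
\[
	E_r(C)[[z]]\to E_r(C^{<i}).
\]
The terms $E_1(C)$ have bounded torsion.
So Proposition \ref{prop:sequence} for $\Gr^P_kC$ and Lemma \ref{lem:exact} give an isomorphism of complexes $S_i(E_1(C))\simeq E_1(C^{<i})$.
The cycles, the boundaries and the cohomology of $E_1(C)$ all have bounded torsion, by Proposition \ref{prop:crys}.
Hence Lemma \ref{lem:exact} gives $S_i(E_2(C))\simeq E_2(C^{<i})$.

In particular, our morphism is an epimorphism in $\cA$ on $E_2$.
The differentials $d_r$, $r\ge2$, of its source vanish in $\cA$.
By induction on $r$, the morphism is an epimorphism on $E_r$, and $d_r$ vanishes on its target.
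\end{proof}

\section{Cycle classes and Abel-Jacobi map}
\label{sect:AJ}

From now on, $k$ is an algebraically closed field of characteristic $p$ and $R=k[[\tau]]$.
We put $W=W(k)$, $K_0=W[1/p]$ and $K=k((\tau))$, and we fix an algebraic closure $\Kb$.
In this section, $X$ is proper and smooth over $R$ and $D$ is empty.
We fix $r\ge1$ and put
\[
	M:=H^{2r-1}[1/p],\qquad M_0:=H^{2r-1}_{\crys}(X_k/W)[1/p],\qquad\Phi:=p^{-r}\varphi.
\]
A subset of $M$ is \emph{bounded} if it lies in a finitely generated $W(R)$-submodule.

\subsection{Expansions}
Let $a\in\bZ[1/p]_{\ge0}$, and let $u=u(a)$ be the least integer $\ge0$ with $p^ua\in\bZ$.
For $c=V^uc'\in p^uW$, we write $ct^a$ for $V^u(c'[\tau]^{p^ua})\in W(R)$ (cf. \cite{LZ} \S 2.2).
The monomial $\tau^b$ in $V^nW(R)/V^{n+1}W(R)\simeq k[[\tau]]$ is represented by $p^nt^{b/p^n}$.
It follows that
\begin{equation}
\label{eq:expansion}
	W(R)=\prod_{a}p^{u(a)}W\,t^a,\qquad F(ct^a)=F(c)t^{pa}.
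\end{equation}
Thus $W(R)[1/p]$ is a $W[[t]]$-submodule of the $K_0[[t]]$-module $\prod_aK_0t^a$.
We fix a lattice in $M_0$ and denote by $v$ the corresponding valuation.

\begin{lem}
\label{lem:expansion}
There is an injective $K_0$-linear map $M\to\prod_aM_0t^a$, written $x\mapsto\sum x(a)t^a$, with the following properties.

(1) $(\Phi x)(a)=\Phi(x(a/p))$.

(2) Let $B\subset M$ be bounded. Then the set of all $x(0)$, $x\in B$, is bounded.
For each $a>0$ there is a constant $c$ such that $v(x(a/p^j))\ge j-c$ for all $x\in B$ and $j\ge0$.

(3) If $(y_n)$ is a bounded sequence in $M$ and $y_n(a)$ converges for every $a$, then there is $y\in M$ with $y(a)=\lim y_n(a)$ for every $a$.
\end{lem}

\begin{proof}
Give $W[[t]]$ the Frobenius $t\mapsto t^p$.
The modules $H^n_{\crys}(X/W[[t]])[1/p]$ are finitely generated over the principal ideal domain $W[[t]][1/p]$.
They are isomorphic to their Frobenius pullbacks (\cite{BO2} Theorem 1.3).
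Pullback multiplies the $K_0$-dimension of the torsion by $p$, so they are free.
Let $N$ be the one in degree $2r-1$.
By base change, $M=N\otimes W(R)$ and $M_0=N/tN$, compatibly with $\varphi$.

By Dwork's trick there is a $\varphi$-equivariant isomorphism
\[
	M_0\otimes K_0[[t]]\simeq N\otimes K_0[[t]].
\]
It is induced by the $t$-adic limit of $\varphi^n\circ s\circ\varphi^{-n}$, for any linear section $s:M_0\to N$.
Tensoring it with $\prod_aK_0t^a$ gives the required map, and (1) holds.

Choose a basis of $N$, and expand the coordinates of $x\in M$ by (\ref{eq:expansion}).
Let $x[a]$ be the vector of coefficients of $t^a$.
There are matrices $A_l$, $A'_l$ over $K_0$, independent of $x$ and $a$, such that
\[
	x(a)=\sum_{l\in\bZ,\ 0\le l\le a}A_l\,x[a-l],\qquad x[a]=\sum_{l\in\bZ,\ 0\le l\le a}A'_l\,x(a-l).
\]
A subset of $M$ is bounded exactly when the valuation of $x[a]$ is at least $u(a)-c$ on it, for some $c$ and all $a$.
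Since $u(a-l)=u(a)$, the first formula gives (2).
The second formula and (\ref{eq:expansion}) give (3).
\end{proof}

Let $\delta:H^{2r-1}(C^{<r})\to H^r(X,W\Omega^r_{X/R})$ be the connecting map of the sequence $0\to C_r\to C^{<r+1}\to C^{<r}\to0$.
We define
\[
	\iota:M\to H^r(X,W\Omega^r_{X/R})[1/p],\qquad\iota(x):=\delta\Bigl(\ev_r\sum_{n\ge0}xz^n\Bigr).
\]

\begin{prop}
\label{prop:iota}
If all slopes of $\varphi$ on $M_0$ lie in the open interval $(r-1,r)$, then $\ker\iota=(1-\Phi)M$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, we have $\iota(x)=0$ if and only if there are bounded sequences $(x_n)$, $(y_n)$ in $M$ with
\[
	\sum xz^n=\sum p^nx_nz^n+(1-z\Phi)\sum y_nz^n.
\]
With $y_{-1}=0$, this says
\begin{equation}
\label{eq:recursion}
	y_n=\Phi y_{n-1}+x-p^nx_n\qquad(n\ge0).
\end{equation}
If $x=(1-\Phi)y$, we can take $y_n=y$, $x_0=-\Phi y$, and $x_n=0$ for $n>0$.

Conversely, assume (\ref{eq:recursion}). We show that $y_n(a)$ converges for every $a$.
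The slopes of $\Phi$ on $M_0$ lie in $[-\lambda,0)$ for some $0<\lambda<1$.
So $v(\Phi^jw)\ge v(w)-\lambda j-c$ for a constant $c$.
For $a>0$, Lemma \ref{lem:expansion} (1) gives
\[
	y_n(a)=\sum_{j=0}^n\Phi^j\bigl(x(a/p^j)\bigr)-\sum_{j=0}^np^{n-j}\Phi^j\bigl(x_{n-j}(a/p^j)\bigr).
\]
By Lemma \ref{lem:expansion} (2), the $j$-th term of the first sum has valuation at least $(1-\lambda)j-c'$, with $c'$ independent of $j$ and $n$.
Likewise every term of the second sum has valuation at least $(1-\lambda)n-c'$.
So $y_n(a)$ converges.

On $M_0$ the operator $\Phi^{-1}$ is topologically nilpotent, so $1-\Phi$ is bijective.
The sequence $w_n=y_n(0)-(1-\Phi)^{-1}x(0)$ is bounded and satisfies $w_n=\Phi w_{n-1}-p^nx_n(0)$ for $n\ge1$.
Hence
\[
	w_n=\sum_{j\ge1}p^{n+j}\Phi^{-j}x_{n+j}(0),
\]
which tends to $0$. So $y_n(0)$ converges too.

Let $y\in M$ be given by Lemma \ref{lem:expansion} (3).
Taking the limit of each coefficient in (\ref{eq:recursion}), we get $y=\Phi y+x$.
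\end{proof}

\subsection{Theorem of the kernel}
The scheme $X$ is regular and excellent, and it lies over an infinite field.
So $\CH^r(X)=H^r(X,\mathcal{K}^M_r)$, where $\mathcal{K}^M_r$ is the Milnor $K$-sheaf (Kerz \cite{Ke}).
Consider the map
\[
	\{f_1,\ldots,f_r\}\mapsto d\log[f_1]\cdots d\log[f_r].
\]
It sends a Godement cocycle representing $Z\in\CH^r(X)$ to an element $c\in C_r$ of total degree $2r$, with $\partial c=dc=0$ and $Fc=c$.
The class of $c$ in $H^r(X,W\Omega^r_{X/R})$ is the relative Hodge-Witt class $\cl(Z)$.

We call $Z$ \emph{homologically trivial} if the class of $c$ vanishes in the rational crystalline cohomology of $X_{\Kb}$.
It then vanishes in $H^{2r}[1/p]$, because this module is projective and commutes with the base change $W(R)\subset W(\Kb)$.
So $c=(\partial+d)b$ for some $b\in C[1/p]$.
Since $\Phi c=c$, the element $(1-\Phi)b$ is a cocycle.

\begin{defn}
The \emph{Abel-Jacobi invariant} $\AJ(Z)\in M/(1-\Phi)M$ is the class of $(1-\Phi)b$.
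\end{defn}

A change of the Godement cocycle changes $b$ by a $\Phi$-invariant cochain, and another choice of $b$ differs by a cocycle.
So $\AJ(Z)$ is well defined.
This is the usual syntomic construction, performed over $W(R)$.
The group $M/(1-\Phi)M$ classifies the extensions of the trivial Frobenius module by $(M,\Phi)$.

\begin{thm}
\label{thm:kernel}
Let $X$ be proper and smooth over $R=k[[\tau]]$.
Assume that the slopes of $H^{2r-1}_{\crys}(X_k/W)$ lie in $(r-1,r)$; this holds for example if $X_k$ is supersingular in degree $2r-1$.
Let $Z\in\CH^r(X)$ be homologically trivial.
Then $\cl(Z)\in H^r(X,W\Omega^r_{X/R})$ is torsion if and only if $\AJ(Z)=0$.
\end{thm}

\begin{proof}
The image $\bar{b}$ of $b$ in $C^{<r}[1/p]$ is a cocycle, and $\Phi=U^{-1}$ on this complex. Hence
\[
	\ev_r\sum_n(1-\Phi)b\,z^n=\sum_nU^n(1-U^{-1})\bar{b}=-\Phi\bar{b}.
\]
The cochain $\Phi b$ lifts $\Phi\bar{b}$, and its coboundary is $\Phi c=c$.
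Therefore $\iota(\AJ(Z))=-\cl(Z)$ after inverting $p$.
The theorem follows from Proposition \ref{prop:iota}.
\end{proof}

\section{Residues of Witt differentials}
\label{sect:residue}

\subsection{Invariant forms}
Let $(X,D)$ be a pair over $R=k[[\tau]]$ of relative dimension $n$.
Then $D^{(n)}$ is a finite set $\Sigma$ of disjoint sections.
We have the residue map
\[
	\Res:H^0(X,W\Lambda^n)\to W(R)^\Sigma.
\]
Let $G=\mathrm{Aut}(\Kb/K)$, and let $\Rb$ be the valuation ring of $\Kb$.
The group $G$ acts trivially on the residue field $k$ of $\Rb$.

We recall three facts over the perfect field $\Kb$. Put $X^\circ=(X\setminus D)_{\Kb}$.

(i) The restriction $H^0(X_{\Kb},W\Lambda^n)\to H^0(X^\circ,W\Omega^n)$ is injective (see \cite{KM}, or the bases in \cite{Ma} \S 4.1), and its target is torsion free (\cite{Il} I 3.5).

(ii) An $F$-invariant element of $H^0(X^\circ,W\Omega^n)$ is a compatible system of sections of the \'etale sheaves $W_m\Omega^n_{\log}$.
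Moreover $d\log[\,\cdot\,]$ identifies $\mathcal{O}^\times/p^m$ with $W_m\Omega^1_{\log}$ (\cite{Il} I 3.23, I 5.7).

(iii) The kernel of $W_m\Omega^n_{\log}\to W_{m-1}\Omega^n_{\log}$ is canonically isomorphic to $\Omega^n_{\log}$ (\cite{CSS} \S 1.4, Lemme 3).
Sections of $\Omega^n_{\log}$ are fixed by the Cartier operator.

\begin{prop}
\label{prop:residue}
Assume that $\rho\in\bZ^\Sigma$ is the residue of an element of $H^0(X,W\Lambda^n)$.
Then, for some $e\ge0$, $p^e\rho$ is the residue of an element of $H^0(X_{\Kb},W\Lambda^n)$ which is invariant under both $F$ and $G$.
\end{prop}

\begin{proof}
Let $E=H^n(X_{\Kb},W\Lambda^\bullet)[1/p]$, and let $L=E^{\varphi=p^n}$.
Choose a $\bQ_p$-basis $e_1,\ldots,e_s$ of $L$.
The part of $E$ of slope $n$ is $L\otimes W(\Kb)$.
Write the projection onto it as $x\mapsto\sum_l\lambda_l(x)e_l$.
The projection is $G$-equivariant, and $\lambda_l\circ p^{-n}\varphi=F\circ\lambda_l$.

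Let $\xi\in H^0(X,W\Lambda^n)$ have residue $\rho$, and put $a_l=\lambda_l(\xi)$.
For every $j\ge 0$ we have $F^ja_l=\lambda_l(F^j\xi)\in\lambda_l(H^n)$.
Since $H^n$ is isoprojective, $\lambda_l(H^n)$ lies in a finitely generated $W(R)$-submodule of $W(\Kb)[1/p]$.
After rescaling $e_l$, we may assume that this submodule lies in $W(\Kb)$.
Fix $m$. There is then a nonzero $c\in\Rb$ such that the image of $[c]F^ja_l$ in $W_m(\Kb)$ lies in $W_m(\Rb)$ for all $j$.
If $a_l=(a_{l,0},a_{l,1},\ldots)$, this means that $c^{p^i}a_{l,i}^{p^j}\in\Rb$ for $i<m$ and all $j$.
Hence $a_l\in W(\Rb)$.

Let $\bar{a}_l\in W$ be the reduction of $a_l$.
The element $\sum a_le_l$ is $G$-invariant, so $\sum\bar{a}_le_l$ lies in $(L\otimes W)^G=L^G\otimes W$.
The residue map extends to a morphism of isocrystals from $E$ to an isocrystal of slope $n$.
So it kills the other slopes and maps $L$ into $\bQ_p^\Sigma$.
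Thus $\rho=\sum a_l\Res(e_l)$, and reduction gives $\rho=\sum\bar{a}_l\Res(e_l)$.
It follows that $\rho$ lies in
\[
	(\Res(L^G)\otimes W)\cap\bQ_p^\Sigma=\Res(L^G).
\]
Finally $L\subset H^0(X_{\Kb},W\Lambda^n)[1/p]$ by Remark \ref{rem:field}, and we can clear denominators by (i).
\end{proof}

\subsection{The case of curves}
The following theorem shows that the classes in Theorem \ref{thm:kernel} are very often of infinite order.
The last step of its proof is descent by Verschiebung (cf. \cite{Vo}).

\begin{thm}
\label{thm:curves}
Let $k=\overline{\bF}_p$, and let $X$ be a proper smooth curve over $R=k[[\tau]]$ with connected fibers.
Assume that the generic fiber is ordinary and that the special fiber has $p$-rank zero.
Then
\[
	\cl:\Pic(X)\otimes\bQ\to H^1(X,W\Omega^1_{X/R})\otimes\bQ
\]
is injective.
\end{thm}

\begin{proof}
Every line bundle is a difference of two sufficiently ample ones.
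We choose sections of these whose divisors on $X_k$ are reduced and disjoint.
So the line bundle is $\mathcal{O}(Z)$ for a divisor $Z$ supported on a union $D$ of disjoint sections.
The connecting map of
\[
	0\to W\Omega^1_{X/R}\to W\Lambda^1\xrightarrow{\Res}W\mathcal{O}_D\to0
\]
sends $Z$ to $\pm\cl(Z)$, since $d\log[f]$ has residue $Z$ for a local equation $f$ of $Z$.

Assume that $\cl(Z)$ is torsion.
By Proposition \ref{prop:residue}, after replacing $Z$ by a multiple, it is the residue of a form $\xi$ over $\Kb$ which is invariant under $F$ and $G$.
By (ii), the image of $\xi$ in $W_m\Omega^1$ is $d\log[f_m]$ for a rational function $f_m$, unique up to $p^m$-th powers, and
\[
	\mathrm{div}(f_m)=Z-p^mZ_m
\]
for some divisor $Z_m$.
As this holds for all $m$, the divisors $Z$ and $Z_m$ have degree zero.
Let $J$ be the Jacobian of $X$ over $R$.
Let $P\in J(R)$ and $P_m\in J(\Kb)$ be the classes of $Z$ and $Z_m$.
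Then $P_m$ is $G$-invariant and $p^mP_m=P$.
Since $J(k)$ is torsion, we may multiply all these points by a fixed integer and assume that $P$ reduces to $0$.

Factor $p^m$ as the relative Frobenius followed by the Verschiebung $\mathrm{Ver}^m:J^{(p^m)}\to J$.
Let $P'_m$ be the image of $P_m$ in $J^{(p^m)}(\Kb)$.
The map $\mathrm{Ver}^m$ is \'etale on the generic fiber, which is ordinary.
So $P'_m$ is both separable over $K$ and $G$-invariant, and it lies in $J^{(p^m)}(K)=J^{(p^m)}(R)$.

The special fiber has $p$-rank zero.
Hence $\mathrm{Ver}^m$ is injective on $k$-points, and $P'_m$ reduces to $0$.
For the same reason, a composite of $g$ Verschiebung maps has zero differential on the special fiber, where $g$ is the genus.
Such a composite sends points congruent to $0$ modulo $\tau^e$, $e\ge 1$, to points congruent to $0$ modulo $\tau^{e+1}$.
Therefore $P=\mathrm{Ver}^m(P'_m)$ is congruent to $0$ modulo every power of $\tau$, and $P=0$.
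\end{proof}

\section{Non-degeneration of weight spectral sequence for open smooth surfaces}
\label{sect:example}

In this section $p$ is odd and $\mu=(p-1)/2$.

\subsection{Choice of a cubic polynomial}
Let $H(s)=\sum_i\binom{\mu}{i}^2s^i$.
This is the coefficient of $x^{p-1}$ in $(x(1-x)(x-s))^\mu$.
By Igusa \cite{Ig}, its roots are simple and different from $0$ and $1$.
For parameters $\alpha,\gamma,\epsilon$, we put
\begin{gather*}
	g(s)=(s^2-2\alpha s+\gamma^2)(1-\epsilon s),\qquad B(s)=g(s)^\mu H(s)=\sum_{j=0}^{2p-2}B_js^j,\\
	h=B_{p-1},\qquad b=\gamma B_p.
\end{gather*}
Note that $B_0=\gamma^{p-1}$.

\begin{lem}
\label{lem:parameters}
There are $\alpha,\gamma,\epsilon\in R=k[[\tau]]$ with the following properties.

(1) The reduction of $g$ has three distinct roots in $k\setminus\{0,1\}$.

(2) The element $h$ is a uniformizer of $R$.

(3) The equation $a^p=ha+b$ has no solution in $K$.
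\end{lem}

\begin{proof}
We regard $h$ and $b$ as functions on $\mathbb{A}^3_k$.
On the line $\gamma=\alpha$, $\epsilon=0$ we have $B=(s-\alpha)^{p-1}H(s)$.
Since $(s-\alpha)^{p-1}=\sum_j\alpha^js^{p-1-j}$, on this line
\begin{equation}
\label{eq:line}
	h=H(\alpha),\qquad b=H(\alpha)-1.
\end{equation}
Let $q_0$ be the point of this line given by a root $\alpha_0$ of $H$.
At $q_0$ we have $h=0$ and $b=-1$, and the functions $h$, $\gamma-\alpha$, $\epsilon$ are local coordinates.

Let $\partial_\alpha$ be the partial derivative with $\gamma$ and $\epsilon$ fixed.
On the line we have $\partial_\alpha B=s(s-\alpha)^{p-3}H(s)$.
Therefore $\partial_\alpha(h-b)$ is the coefficient of $s^p$ in $(s-\alpha)\partial_\alpha B$, that is, the coefficient of $s^{p-1}$ in $(s-\alpha)^{p-2}H(s)$.
Differentiating the first identity of (\ref{eq:line}) along the line shows that this coefficient is $H'(\alpha)$.
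Hence the function
\[
	\Theta=b\,(\partial_\alpha h)^p+(\partial_\alpha b)^p
\]
takes the value $-H'(\alpha_0)^p\neq0$ at $q_0$.

In a Zariski neighborhood of $q_0$, condition (1) is equivalent to $\epsilon(\gamma-\alpha)\neq0$.
So we can choose a $k$-point $q$ of the surface $h=0$ at which (1) holds, $dh\neq0$ and $\Theta\neq0$.
Then the covectors $dh$ and $b(q)^{1/p}dh+db$ at $q$ are both nonzero.
Choose a tangent vector $w$ on which neither vanishes, and put $(\alpha,\gamma,\epsilon)=q+\tau w$.
This gives (1) and (2).

Write $h=h_1\tau+\cdots$ and $b=b_0+b_1\tau+\cdots$.
A solution of $a^p=ha+b$ in $K$ would lie in $R$.
Its constant term $a_0$ would satisfy $a_0^p=b_0$ and $a_0h_1+b_1=0$, contrary to the choice of $w$.
\end{proof}

\subsection{Construction of the surface}
Fix parameters as in Lemma \ref{lem:parameters}. Then $g$ splits over $R$.
Consider the double cover of $\mathbb{P}^1_R\times\mathbb{P}^1_R$ given by
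\[
	y^2=g(s)\,x(1-x)(x-s).
\]
Its branch divisor has bidegree $(4,4)$.
It consists of the curves $x=0,1,\infty$, the diagonal $x=s$, and the three curves $g(s)=0$.
By Lemma \ref{lem:parameters} (1), it is a relative simple normal crossing divisor, with $15$ double sections.
Blow up these sections.
Let $X$ be the resulting double cover, which is branched along the smooth strict transform.
It is a K3 surface over $R$, and $\omega=dx\wedge ds/y$ generates $\Omega^2_{X/R}$.

Let $D$ be the fiber over $0$ of the genus one fibration $s:X\to\mathbb{P}^1_R$.
It is the inverse image of two curves: the strict transform of $s=0$, and the exceptional curve over $(x,s)=(0,0)$.
Each of them meets the branch divisor transversally in two sections.
They meet each other in one section, which is disjoint from the branch divisor.
Hence $D=D_1+D_2$, where $D_1\simeq D_2\simeq\mathbb{P}^1_R$ meet transversally in two disjoint sections $P$ and $Q$.

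\begin{lem}
\label{lem:noinvariants}
No nonzero element of $H^0(X_{\Kb},W\Lambda^2)$ is invariant under both $F$ and $G$.
\end{lem}

\begin{proof}
Suppose there is one.
Consider its first nonzero image in some $W_m\Omega^2$ on $X^\circ$.
By (i)--(iii) of \S\ref{sect:residue}, we obtain a nonzero $G$-invariant $2$-form $\eta$ on $X^\circ$ fixed by the Cartier operator $\mathcal{C}$.
The operator $\mathcal{C}$ takes a pole of order $e\ge1$ to a pole of order at most $1+(e-1)/p$.
So $\eta$ has at most simple poles along $D$.
As $D$ is a fiber of a morphism to $\mathbb{P}^1$ with geometrically integral generic fiber, we have
\[
	\eta=(a+c/s)\,\omega,\qquad a,c\in\Kb^{\,G}.
\]

Write $\omega=y^{-p}\bigl(g(s)x(1-x)(x-s)\bigr)^\mu dx\wedge ds$.
In this polynomial, the only exponent of $x$ congruent to $-1$ modulo $p$ is $p-1$, and the coefficient of $x^{p-1}$ is $B(s)$.
Since $\deg B\le2p-2$, we get
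\[
	\mathcal{C}\eta=\Bigl((aB_{p-1}+cB_p)^{1/p}+(cB_0)^{1/p}/s\Bigr)\omega.
\]
So $\mathcal{C}\eta=\eta$ means that $c=\nu\gamma$ for some $\nu\in\bF_p$, and that
\[
	a^p=ha+\nu b.
\]
This equation is separable, so its $G$-invariant solution $a$ lies in $K$.
If $\nu\neq0$, then $a/\nu$ contradicts Lemma \ref{lem:parameters} (3).
If $\nu=0$, then $a=0$, because the uniformizer $h$ is not a $(p-1)$-th power in $K$.
Thus $\eta=0$, a contradiction.
\end{proof}

\subsection{The second differential}
The $E_1$-terms of the weight spectral sequence of $W\Lambda^2$ are the groups $H^j(D^{(l)},W\Omega^{2-l}_{D^{(l)}/R})$ for $l=0,1,2$, where $D^{(0)}=X$.

\begin{thm}
\label{thm:example}
Let $p$ be odd, and let $(X,D)$ be the pair over $R=k[[\tau]]$ constructed above.
Consider the element
\[
	\rho=P-Q\in H^0(D^{(2)},W\mathcal{O})=W(R)^2
\]
in the weight spectral sequence of $W\Lambda^2$.
Then $d_1\rho=0$, and $d_2\rho$ has infinite order.
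In particular, this spectral sequence does not degenerate at $E_2$, even after tensoring with $\bQ$.
\end{thm}

\begin{proof}
On $D_j\simeq\mathbb{P}^1_R$ there is a rational function $f_j$ with divisor $P-Q$.
So $\rho$ is the residue of $d\log[f_j]$, and its Gysin image in $H^1(D_j,W\Omega^1_{D_j/R})$ is zero.
Thus $d_1\rho=0$.

Suppose that $e\,d_2\rho=0$ for some integer $e\ge1$.
The filtration has only three graded pieces, so $e\rho$ survives to $E_\infty$.
This means that $e\rho$ is the residue of an element of $H^0(X,W\Lambda^2)$.
By Proposition \ref{prop:residue}, there is an element of $H^0(X_{\Kb},W\Lambda^2)$ with nonzero residue which is invariant under $F$ and $G$.
This contradicts Lemma \ref{lem:noinvariants}.
\end{proof}

\end{document}
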